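\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\vdelta}{\underline{\delta}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Sharp bounds in the density Goldbach problem]{Sharp bounds in the density version of the binary Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of primes with relative density at least $\alpha>0$ in each reduced residue class. Alsetri and Shao proved that $A+A$ contains almost all even integers if $\alpha>1/2$. We show that it always contains a proportion at least $\min(1,2\alpha)$ of them, which is best possible. If $1/2<\alpha<1$ and the hypothesis is made only for moduli up to $Q$, we show that the largest possible density of exceptions is $\exp(-(1+o(1))(\log Q)^{1/(2-2\alpha)})$. The estimate is uniform, and together with recent results on prime pairs it leaves only $N^{1/2}(\log N)^{O(1)}$ exceptions of size about $N$ when $\log Q=(\log N)^{2-2\alpha}$. For sets of relative density $1-\tau$ with no local hypothesis, the largest possible density of exceptions is $\exp(-(1+o(1))e^{c_0/\tau})$, where $c_0=0.3706\ldots$.
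\end{abstract}

\maketitle

\section{Introduction}

Write $\CP$ for the set of primes. For $A,B\subset\CP$, let $E(A,B)$ be the set of even positive integers that do not lie in $A+B$. This paper is concerned with the size of $E(A,B)$ when $A$ and $B$ are dense in $\CP$.

Goldbach's conjecture asserts that $E(\CP,\CP)=\{2\}$. It has been known since the 1930s \cite{Corput,Estermann} that this set has $O_C(N(\log N)^{-C})$ elements up to $N$ for every $C$, and Montgomery and Vaughan \cite{MV} saved a power of $N$. Using the zero-free half-plane for Dirichlet $L$-functions recently obtained by OpenAI \cite{OAI}, Pintz and Alth\"ofer \cite{PA} reached the bound $O(N^{7/12+\eps})$, and Li and Liu \cite{LiLiu} reached $O(N^{1/2}(\log N)^{100})$.

For $A\subset\CP$, let $A(x;q,b)$ be the number of $p\in A$ with $p\le x$ and $p\equiv b\pmod q$. For $(b,q)=1$ put
$$ \vdelta(A;q,b)=\liminf_{x\to\infty}\frac{A(x;q,b)}{\pi(x;q,b)},\qquad \vdelta(A)=\vdelta(A;1,1). $$
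Sums of three or four primes from dense sets are treated in \cite{LiPan,Shao,HuGao}. For two summands, lower bounds for the density of $A+A$ when $\vdelta(A)$ is small were given in \cite{RR,CH,Matomaki}. The work closest to ours is that of Alsetri and Shao \cite{AS}. Their main theorem says that $E(A,A)$ has density zero if $\inf_{q,b}\vdelta(A;q,b)>1/2$. They also showed that $1/2$ cannot be lowered, and that no condition of the form $\vdelta(A)\ge1-\tau$ with $\tau>0$ is sufficient.

This leaves three questions. What happens at and below density $1/2$? How small is the exceptional set above $1/2$? What survives without the local hypothesis? We answer the first with an analogue for primes of the theorems of Mann \cite{Mann} and Kneser \cite{Kneser}.

\begin{theorem}\label{thm-range}
Let $\alpha,\beta>0$. Let $A,B\subset\CP$ satisfy $\vdelta(A;q,b)\ge\alpha$ and $\vdelta(B;q,b)\ge\beta$ for every reduced residue class $b\pmod q$. Then
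$$ \liminf_{x\to\infty}\frac{|(A+B)\cap2\Z\cap[1,x]|}{x/2}\ge\min(1,\alpha+\beta). $$
In particular, if $\vdelta(A;q,b)\ge1/2$ for every reduced class, then $E(A,A)$ has density zero.
\end{theorem}

\begin{remark}
The bound is attained for all $\alpha,\beta\in(0,1]$. Take the primes with $\{p\sqrt2\}<\alpha$ and those with $\{p\sqrt2\}<\beta$, and use Vinogradov's equidistribution theorem. The argument in \cite{AS} uses only squarefree moduli. These do not suffice at density $1/2$, as the primes $p\equiv1\pmod4$ show.
\end{remark}

For the second question the hypothesis must be made uniform in $q$, since otherwise no rate of decay holds (Remark \ref{rem-norate}). The answer must also reflect what is known about the primes themselves, which we measure as follows. The letters $p$ and $\ell$ always denote primes. Put $\vartheta(m)=1_{\CP}(m)\log m$ and
$$ \FS(h)=\prod_{\ell\mid h}\frac{\ell}{\ell-1}\prod_{\ell\nmid h}\Big(1-\frac1{(\ell-1)^2}\Big). $$
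Fix a smooth function $V:\R\to[0,1]$, compactly supported in $(0,1)$ and equal to $1$ on $[1/8,7/8]$; we take the one used in \cite{LiLiu}. Call an even integer $h\in[2,X/2]$ \emph{irregular at scale $X$} if
$$ \Big|\sum_m\big(\vartheta(m)\vartheta(m+h)-\FS(h)\big)V\Big(\frac mX\Big)V\Big(\frac{m+h}X\Big)\Big|>\frac X{(\log X)^{10}}. $$
Let $H(N)$ be $1$ plus the largest number of irregular $h$ at any one scale $X\in[\sqrt N,2N]$. The Hardy--Littlewood conjecture for prime pairs, in its uniform quantitative form, predicts that $H(N)=1$ for large $N$. The classical mean square estimate for prime pairs \cite{Corput,Lavrik} and partial summation give
\begin{equation}\label{eq:H}
H(N)\ll_C N(\log N)^{-C}\qquad\text{for every }C>0.
\end{equation}

\begin{theorem}\label{thm-quant}
Let $\alpha,\beta\in(0,1)$ with $\sigma:=2-\alpha-\beta<1$, and let $\eps>0$. Let $Q$ be sufficiently large in terms of $\alpha,\beta,\eps$, and let $N$ satisfy $\log Q\le(\log N)^{\sigma}$. Suppose that $A,B\subset\CP$ satisfy
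\begin{equation}\label{eq:hyp}
A(x;q,b)\ge\alpha\,\pi(x;q,b),\qquad B(x;q,b)\ge\beta\,\pi(x;q,b)
\end{equation}
whenever $q\le Q$, $(b,q)=1$ and $N/2\le x\le N$. Then
$$ |E(A,B)\cap(N/2,N]|\le N\exp\big(-(1-\eps)(\log Q)^{1/\sigma}\big)+H(N)(\log N)^{14}. $$
Conversely, for each such $Q$ there are sets $A,B$, equal if $\alpha=\beta$, which satisfy \eqref{eq:hyp} for all large $N$, and for which $E(A,B)$ contains all positive integers in a residue class of modulus at most $\exp((1+\eps)(\log Q)^{1/\sigma})$.
\end{theorem}

Thus both the exponent $1/\sigma$ and the constant in front of $(\log Q)^{1/\sigma}$ are optimal. At the top of the range for $Q$ the first term is $N^{\eps}$. Hence any power saving for $H(N)$ passes to dense subsets of the primes with the same exponent, and the Hardy--Littlewood conjecture would leave $O(N^\eps)$ exceptions. The preprints \cite{OAI,LiLiu} give the following consequence. They are not used in the proofs of our three theorems.

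\begin{corollary}\label{cor}
Let $\alpha,\beta,\sigma$ be as in Theorem \ref{thm-quant}. If \eqref{eq:hyp} holds with $Q=\exp((\log N)^{\sigma})$, then
$$ |E(A,B)\cap(N/2,N]|\ll_{\alpha,\beta}N^{1/2}(\log N)^{134}. $$
\end{corollary}

Apart from the power of the logarithm, this is the bound of Li and Liu for the full set of primes. No power saving is possible if $\log Q=o((\log N)^\sigma)$; see Remark \ref{rem-uniform}.

For the third question, let $\mathcal E(\tau)$ be the supremum of the upper density of $E(A,A)$ over all $A\subset\CP$ with $\vdelta(A)\ge1-\tau$. It was shown in \cite{AS} that $\mathcal E(\tau)>0$ for all $\tau>0$. With $\gamma$ denoting Euler's constant, put
$$ c_0=e^{-\gamma}\prod_{\ell>2}\Big(1-\frac1{(\ell-1)^2}\Big)=0.3706\ldots. $$

\begin{theorem}\label{thm-global}
As $\tau\to0^+$ we have $\mathcal E(\tau)=\exp\big(-(1+o(1))e^{c_0/\tau}\big)$.
\end{theorem}

Theorem \ref{thm-range} is proved with Green's transference principle \cite{Green}, as in \cite{AS}. The new step is a robust form of Mann's theorem, obtained from an almost period and the arithmetic removal lemma. (See \cite{ShaoBSG} for an earlier use of that lemma to make sumset bounds robust.) This argument gives no useful rate, and we do not know the right analogue of Theorem \ref{thm-quant} when $\alpha+\beta\le1$.

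Theorems \ref{thm-quant} and \ref{thm-global} need no dense model. We start from the inequality $1_A(p)1_B(p')\ge1_A(p)+1_B(p')-1$, the simplest case of the vector sieve \cite{BF}. In each term on the right one prime is unrestricted, and it can be replaced by a Cram\'er model, much as in \cite{GrT}. This leads to an inverse theorem: exceptions of density $1/K$ force a local obstruction to a modulus at most $K^{1+\eps}$.

Section \ref{sec2} contains the local constructions that give the lower bounds. The transference principle is proved in Section \ref{sec3} and the inverse theorem in Section \ref{sec4}. In Section \ref{sec5} we deduce the results stated above.

\section{Local constructions}\label{sec2}

In this section we prove the converse part of Theorem \ref{thm-quant} and the lower bound in Theorem \ref{thm-global}. For $2\le w\le u$ write
$$ P(u)=\prod_{\ell\le u}\ell,\qquad \Pi(w,u)=\prod_{w<\ell\le u}\frac{\ell-1}{\ell-2}=\frac{\Pi(2,u)}{\Pi(2,w)}. $$
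The prime number theorem, and Mertens' formula with the resulting error term, give
\begin{equation}\label{eq:mertens}
\log P(u)\sim u,\qquad \Pi(2,u)=\frac{\log u}{2c_0}\big(1+O((\log u)^{-2})\big).
\end{equation}

\begin{lemma}\label{lem:product}
If $2\le w\le u$ and $1\le d\le P(u)/P(w)$, then
$$ \prod_{\ell\mid d,\ \ell>w}\frac{\ell-1}{\ell-2}\le\Pi(w,u). $$
\end{lemma}

\begin{proof}
The integer $d$ has at most $\pi(u)-\pi(w)$ prime factors above $w$, and $(\ell-1)/(\ell-2)$ decreases with $\ell$.
\end{proof}

The following is a variant of the example in \cite[Section 2]{AS}.

\begin{lemma}\label{lem:example}
Let $z\ge3$, let $s>z$ be prime, and let $\lambda_1,\lambda_2>0$ have sum $1$. There are sets $A_1,A_2\subset\CP$, equal if $\lambda_1=\lambda_2$, such that $E(A_1,A_2)$ contains all positive integers in a class modulo $sP(z)$, and
$$ 1-\vdelta(A_i;q,b)\le\Big(\lambda_i+\frac1{s-1}\Big)\prod_{2<\ell\le z,\ \ell\nmid q}\frac{\ell-2}{\ell-1} $$
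for every reduced class $b\pmod q$ with $s\nmid q$.
\end{lemma}

\begin{proof}
Put $m=P(z)/2$. Let $A_i$ consist of the primes $p>s$ such that either $(p-1,m)>1$, or the least positive residue of $p$ modulo $s$ is at most $(1-\lambda_i)(s-1)$. The density bound follows from the prime number theorem in progressions and the Chinese remainder theorem.

Suppose that $n\equiv1\pmod m$ and $n=p_1+p_2$ with $p_i\in A_i$. A prime dividing $(p_1-1,m)$ would divide $p_2$, which is impossible. So $(p_1-1,m)=1$, and likewise $(p_2-1,m)=1$. The residues of $p_1$ and $p_2$ modulo $s$ therefore have sum in $[2,s-1]$, and $s\nmid n$. Hence $A_1+A_2$ misses the class given by $n\equiv1\pmod m$ and $n\equiv0\pmod{2s}$.
\end{proof}

For the converse part of Theorem \ref{thm-quant}, take
$$ \lambda_1=\frac{1-\alpha}\sigma,\qquad\lambda_2=\frac{1-\beta}\sigma,\qquad z=(1+\eps/2)(\log Q)^{1/\sigma},\qquad Q<s\le2Q. $$
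Let $u$ be the least integer with $P(u)\ge2Q$, so that $u\sim\log Q$. By Lemma \ref{lem:product} with $w=2$, the product in Lemma \ref{lem:example} is at most $1/\Pi(u,z)$ for every $q\le Q$. Since $\sigma\log z=\log u+\sigma\log(1+\eps/2)+o(1)$, \eqref{eq:mertens} gives $\sigma\Pi(u,z)\ge1+c/\log u$ with $c=c(\sigma,\eps)>0$. Thus for large $Q$ the relative densities of $A_1$ and $A_2$ in all these classes exceed $\alpha$ and $\beta$ respectively, by a margin $\gg1/\log u$. So \eqref{eq:hyp} holds for all large $N$. Finally $\log(sP(z))\sim z$, as required.

For the lower bound in Theorem \ref{thm-global}, fix $\eps>0$ and take $\lambda_1=\lambda_2=1/2$, $z=(1+\eps)e^{c_0/\tau}$ and $z<s\le2z$. For small $\tau$ we get
$$ 1-\vdelta(A_1)\le\frac{c_0(1+O(\tau^2))}{c_0/\tau+\log(1+\eps)}<\tau. $$
Hence $\mathcal E(\tau)\ge1/(sP(z))\ge\exp(-(1+2\eps)e^{c_0/\tau})$.

\begin{remark}\label{rem-uniform}
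The half-plane $\Re s>7/8$ of \cite{OAI} gives $\pi(x;k,b)=\operatorname{li}(x)/\varphi(k)+O(x^{7/8}(\log x)^2)$ for reduced classes with $k\le x$. If $\eps<1$ and $(\log Q)^{1/\sigma}\le\frac1{30}\log N$, then the first example above involves only moduli $k\le QsP(z)\le N^{1/10}$. Its densities are then attained for $x\ge N/2$ with error $O(N^{-1/50})$, which is smaller than the margin. So the first term in Theorem \ref{thm-quant} is sharp throughout this range.
\end{remark}

\begin{remark}\label{rem-norate}
Let $z(t)\ge3$ increase to infinity, and let $A$ be the set of primes $p$ for which $p-1$ has an odd prime factor at most $z(p)$. Then $\vdelta(A;q,b)=1$ for every reduced class. As in Lemma \ref{lem:example}, if $n\le N$ lies in $A+A$ and $n\equiv1\pmod{P(z(N))/2}$, then both summands are at most $z(N)$. So $E(A,A)$ has at least $N/P(z(N))-O(z(N))$ elements up to $N$, and its density can tend to zero arbitrarily slowly.
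\end{remark}

\section{A transference principle for Mann's theorem}\label{sec3}

In this section $N$ is a prime and $\Z_N$ is identified with $\{1,\dots,N\}$. We write $e(t)=e^{2\pi it}$ and
$$ \wh f(r)=\E_{n\in\Z_N}f(n)e(-rn/N),\qquad f_1*f_2(n)=\E_{m\in\Z_N}f_1(m)f_2(n-m). $$
Norms of functions use the uniform probability measure, and norms of Fourier transforms use counting measure.

\begin{proposition}\label{transference}
Let $\alpha_1,\alpha_2,\eta>0$ and $C\ge1$. There is $c>0$ such that the following holds for all large primes $N$ and all positive integers $M\le N$. For $i\in\{1,2\}$, suppose that $0\le f_i\le\nu_i$ are functions on $\Z_N$ with these properties.
\begin{enumerate}
\item $\sum_{n\in T}f_i(n)\ge\alpha_i|T|-cN$ for every progression $T=\{r+q,r+2q,\dots,r+tq\}\subset[1,M]$ with $0\le r<q\le1/c$.
\item $\|\wh{f_i}\|_3\le C$.
\item $\|\wh{\nu_i-1}\|_\infty\le c$.
\end{enumerate}
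Then $f_1*f_2(n)>0$ for at least $\min(1,\alpha_1+\alpha_2)M-\eta N$ integers $n\in[1,M]$.
\end{proposition}

Mann's theorem is sensitive to the first few elements of the summands. Lemma \ref{lem:mann} shows that this sensitivity disappears if $\{0,1\}$ is added to the sumset, a device that appears in Jin's work on Banach density \cite{Jin}. We then find a bounded almost period $q$ of $f_1*f_2$, so that adding $\{0,q\}$ costs almost nothing, and apply the lemma in each class modulo $q$.

\begin{lemma}\label{lem:mann}
Let $\alpha_1,\alpha_2>\eps>0$ and $D_1,D_2\ge0$. Suppose that $X_1,X_2\subset\{1,\dots,M\}$ satisfy $|X_i\cap[1,t]|\ge\alpha_it-D_i$ for all integers $0\le t\le M$. Then
$$ |(X_1+X_2+\{0,1\})\cap[1,M]|\ge\min(1,\alpha_1+\alpha_2-2\eps)M-\frac{D_1+D_2}\eps-1. $$
\end{lemma}

\begin{proof}
Let $t=a_i$ minimize $|X_i\cap[1,t]|-(\alpha_i-\eps)t$ over the integers $0\le t\le M$. This quantity vanishes at $0$ and is at least $\eps t-D_i$, so $a_i\le D_i/\eps$. We may assume that $M'=M-a_1-a_2-1$ is positive, as otherwise the claim is trivial. By minimality, the set $Y_i=\{0\}\cup\{j\ge1:a_i+j\in X_i\}$ satisfies
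$$ |Y_i\cap[1,t]|\ge(\alpha_i-\eps)t\qquad(1\le t\le M'). $$
In particular $a_i+1\in X_i$.

Mann's theorem \cite{Mann} states that if two sets of nonnegative integers contain $0$ and have Schnirelmann densities $d_1,d_2$, then their sum has Schnirelmann density at least $\min(1,d_1+d_2)$. Adjoining to $Y_1$ and $Y_2$ all integers above $M'$, we deduce that $Y_1+Y_2$ has at least $\min(1,\alpha_1+\alpha_2-2\eps)M'$ elements $j=j_1+j_2$ in $[1,M']$. For each of them, $a_1+a_2+j+1$ lies in $X_1+X_2+1$ if $j_1,j_2\ge1$, and in $X_1+X_2$ if one of $j_1,j_2$ is $0$. The lemma follows.
\end{proof}

We quote two further results. The first is the dense model lemma of Green and Tao \cite{Green,GT}, in the form proved in \cite[Lemma 3.2]{AS}; the proof given there uses no lower bound for the mean of $f$. The second is Green's arithmetic removal lemma \cite[Theorem 1.5]{GreenReg}.

\begin{lemma}\label{lem:model}
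Given $\eps,\zeta>0$ and $C\ge1$, there is $c>0$ with the following property. If $0\le f\le\nu$, $\|\wh f\|_3\le C$ and $\|\wh{\nu-1}\|_\infty\le c$, then there is $g:\Z_N\to[0,1+\eps]$ with $\|\wh f-\wh g\|_\infty\le\zeta$ and $\|\wh g\|_3\le C$.
\end{lemma}

\begin{lemma}\label{lem:removal}
Given $\eps>0$, there is $\kappa>0$ with the following property. If $X_1,X_2,X_3\subset\Z_N$ and $x_1+x_2=x_3$ has at most $\kappa N^2$ solutions with $x_i\in X_i$, then all solutions can be destroyed by deleting at most $\eps^2N$ elements from each set.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{transference}]
We choose constants $\eps,\kappa,\xi,\zeta,c$ in this order. Each is small in terms of $\alpha_1,\alpha_2,\eta,C$ and the earlier ones, and $\kappa$ is given by Lemma \ref{lem:removal}. Put $\mu=\min(1,\alpha_1+\alpha_2)$ and
$$ Z=\{n\in[1,M]:f_1*f_2(n)=0\}. $$

There are at most $(C/\xi)^3$ frequencies $r$ with $|\wh{f_1}(r)|\ge\xi$. By Dirichlet's theorem on simultaneous approximation, there is a positive integer $q=O_{\xi,C}(1)$ with $|e(qr/N)-1|\le\xi$ for all of them. We may assume that $q\le1/c$. Every Fourier coefficient of $f_1-f_1(\cdot-q)$ is then $O_C(\xi)$. Let $g_1,g_2$ be given by Lemma \ref{lem:model}. For any functions $u_1,u_2$, Parseval's identity and H\"older's inequality give
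$$ \|u_1*u_2\|_2\le\|\wh{u_1}\|_6\|\wh{u_2}\|_3\le\|\wh{u_1}\|_\infty^{1/2}\|\wh{u_1}\|_3^{1/2}\|\wh{u_2}\|_3. $$
Apply this with $u_1=f_1-f_1(\cdot-q)$ and with $u_1=f_i-g_i$. Since $\zeta\le\xi$, we find that both $g_1*g_2$ and $g_1*g_2(\cdot-q)$ are within $O_C(\xi^{1/2})$ of $f_1*f_2$ in $L^2$. Hence, with $X_3=Z\cup(Z-q)$,
$$ \sum_{n\in X_3}g_1*g_2(n)\ll_C\xi^{1/2}N. $$

For $i\in\{1,2\}$ let $X_i=\{n\in[1,M]:g_i(n)\ge\eps\}$. The equation $x_1+x_2=x_3$ has $O_C(\eps^{-2}\xi^{1/2}N^2)\le\kappa N^2$ solutions with $x_i\in X_i$. Let $X_i'\subset X_i$ be the sets left by Lemma \ref{lem:removal}. All but $2\eps^2N$ elements $n\in Z$ have both $n$ and $n-q$ in $X_3'$, and these elements lie outside
$$ \Sigma=(X_1'+X_2'+\{0,q\})\cap[1,M], $$
where the sum is taken in $\Z$. It therefore suffices to show that $|\Sigma|\ge\mu M-O(\eps N)$.

Let $T$ be a progression as in (1) with our common difference $q$. Since $N$ is prime, $T$ is a dilate of an interval in $\Z_N$, so $\|\wh{1_T}\|_{4/3}\ll1$. Thus
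$$ \Big|\sum_{n\in T}(f_i(n)-g_i(n))\Big|\le N\|\wh{f_i}-\wh{g_i}\|_4\|\wh{1_T}\|_{4/3}\ll_C\zeta^{1/4}N. $$
On $[1,M]$ we have $g_i\le\eps+1_{X_i}$. As $\zeta$ and $c$ are small in terms of $\eps$ and the bound for $q$, hypothesis (1) gives
$$ |X_i\cap T|\ge(\alpha_i-\eps)|T|-\eps^2N/q. $$

We may assume that $M\ge\eta N$. Put $M_0=\lfloor M/q\rfloor-2$, and for $0\le r<q$ let $X_{i,r}=\{1\le j\le M_0:r+jq\in X_i'\}$. Allowing for the deleted elements, we have
$$ |X_{i,r}\cap[1,t]|\ge(\alpha_i-\eps)t-D_{i,r}\qquad(0\le t\le M_0), $$
where $D_{i,r}\ge0$ and $\sum_rD_{i,r}\le2\eps^2N$. Fix $r'$ with $D_{2,r'}\le2\eps^2N/q$. By Lemma \ref{lem:mann}, the set $X_{1,r}+X_{2,r'}+\{0,1\}$ has at least
$$ (\mu-4\eps)M_0-(D_{1,r}+D_{2,r'})/\eps-1 $$
elements $j\in[1,M_0]$. Each gives an element $r+r'+jq$ of $\Sigma$, and different pairs $(r,j)$ give different elements. Summing over $r$, we obtain
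$$ |\Sigma|\ge(\mu-4\eps)qM_0-4\eps N-q\ge\mu M-O(\eps N). \qedhere $$
\end{proof}

\section{An inverse theorem}\label{sec4}

Now let $N$ be any large number, and put $L=\log N$ and $P=P(L^{20})$. For $d\mid P$ define
$$ \Lambda_d(m)=\frac d{\varphi(d)}1_{(m,d)=1}\quad(m\in\Z),\qquad S(x;d,r)=\{p\le x:(r-p,d)=1\}. $$
Note that $\Lambda_d\ll\log L$. Up to negligibly many primes, $S(x;d,r)$ consists of those that are locally able to occur in a Goldbach representation of an integer $n\equiv r\pmod d$.

\begin{proposition}\label{inverse}
Let $0<\eps<1$, let $K$ be sufficiently large in terms of $\eps$, and suppose that $K\le N^{1-\eps}$. Let $A,B\subset\CP$ satisfy
$$ |E(A,B)\cap(N/2,N]|\ge N/K+H(N)L^{14}. $$
Then there are $x\in[N/2,N]$, a divisor $d\le K^{1+\eps}$ of $P$ and an even integer $r$ such that $S=S(x;d,r)$ satisfies
$$ |A\cap S|+|B\cap S|\le\big(1+(\log K)^{-\eps/20}\big)|S|. $$
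\end{proposition}

After recording a standard sieve estimate, we show in Lemma \ref{lem:cramer} that an unrestricted prime may be replaced by the model $\Lambda_P$. In Lemma \ref{lem:spread} we pass to a set of exceptions which lies in one class modulo $d$ and is well spread modulo the other divisors of $P$. Lemma \ref{lem:variance} shows that averaging over this set removes the primes not dividing $d$ from the model.

\begin{lemma}\label{lem:sieve}
For each $\ell\mid P$ let $\Omega_\ell$ be a set of at most two classes modulo $\ell$. Let $I\subset[0,2N]$ be an interval, and let $J$ be the set of integers in $I$ that avoid all these classes. Then, uniformly in $I$ and the $\Omega_\ell$,
\begin{align*}
|J|&=|I|\prod_{\ell\mid P}\Big(1-\frac{|\Omega_\ell|}{\ell}\Big)+O(NL^{-20}),\\
\sum_{m\in J}\vartheta(m)&=|I|\prod_{\ell\mid P}\Big(1-\frac{|\Omega_\ell\setminus\{0\}|}{\ell-1}\Big)+O(NL^{-20}).
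\end{align*}
\end{lemma}

\begin{proof}
In the second formula the zero classes affect only the primes dividing $P$, so they may be discarded. Either formula is trivial if a factor in its product vanishes. Otherwise apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $N^{1/3}$. The relative error in the main term is $O(\exp(-L/(60\log L)))$. Each modulus $k\le N^{1/3}$ contributes the remainders of at most $2^{\omega(k)}$ classes, where $\omega(k)$ counts the prime factors of $k$. Their total is $O(N^{1/2})$ in the first formula. In the second it is $O(NL^{-20})$, by the Cauchy--Schwarz inequality and the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}.
\end{proof}

We remove logarithmic weights by means of the bound
\begin{equation}\label{eq:logs}
\sum_{p\le x}(\log x-\log p)\ll N/L\qquad(N/2\le x\le N).
\end{equation}
For such $x$, for $d\mid P$ and for even $r$, this and Lemma \ref{lem:sieve} give
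\begin{equation}\label{eq:S}
|S(x;d,r)|=\big(1+O(L^{-1/2})\big)\frac x{\log x}\prod_{\ell\mid d,\ \ell\nmid r}\frac{\ell-2}{\ell-1}\gg\frac{\varphi(d)}d\cdot\frac NL.
\end{equation}

\begin{lemma}\label{lem:cramer}
Let $g$ be a real function with $|g|\le\vartheta$. For all but $O(H(N)L^{13})$ even positive integers $n\le N$ we have
$$ \Big|\sum_{m<n}g(m)\big(\vartheta(n-m)-\Lambda_P(n-m)\big)\Big|\le\frac NL. $$
\end{lemma}

\begin{proof}
For $NL^{-4}\le X\le2N$ put
$$ \Delta_X(m)=(\vartheta(m)-\Lambda_P(m))V(m/X),\qquad C_X(h)=\sum_m\Delta_X(m)\Delta_X(m+h). $$
We always have $C_X(h)=C_X(-h)\ll NL^2$. Suppose that $h\in[2,X/2]$ is even and is not irregular at scale $X$. Expand $C_X(h)$ into four sums, and write $I_h=\sum_mV(m/X)V((m+h)/X)$. The sum with two factors $\vartheta$ is $\FS(h)I_h+O(NL^{-10})$. By Lemma \ref{lem:sieve} and partial summation, each of the other three is $\FS_P(h)I_h+O(NL^{-10})$, where $\FS_P(h)$ is the product $\FS(h)$ restricted to $\ell\mid P$. Since $h$ has $O(L)$ prime factors, $\FS(h)-\FS_P(h)\ll L^{-18}$. The main terms cancel, and so $C_X(h)\ll NL^{-10}$.

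Let $F$ be a nonempty set of even integers for which the stated inequality fails, contained in a subinterval of $[1,N]$ of length $NL^{-5}$. It suffices to prove that $|F|\ll H(N)L^8$. Fix $n_0\in F$. Let $X$ run over the $O(\log L)$ numbers $2N,N,N/2,\dots$ that are at least $NL^{-4}$, and let $g_X$ be the restriction of $g$ to those $m$ with $X/4<n_0-m\le X/2$. For such $m$ and any $n\in F$ we have $V((n-m)/X)=1$. The positive integers $m<n$ in none of these ranges satisfy $n-m\le NL^{-4}$, and contribute $O(NL^{-2})$ to the sum in the lemma. Hence for some $X$,
$$ \sum_{n\in F}\Big|\sum_mg_X(m)\Delta_X(n-m)\Big|\ge|F|NL^{-2}. $$
Replace the absolute values by signs and apply the Cauchy--Schwarz inequality in $m$. Since $|n-n'|\le X/2$ for $n,n'\in F$, this gives
$$ |F|^2N^2L^{-4}\le NL^2\sum_{n,n'\in F}|C_X(n-n')|\ll|F|^2N^2L^{-8}+|F|H(N)N^2L^4. $$
Thus $|F|\ll H(N)L^8$.
\end{proof}

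For the rest of the section let $\eps$ and $K$ be as in Proposition \ref{inverse}, and put
$$ \rho=\eps/5,\qquad v=\tfrac14\rho\log K. $$
Implied constants may depend on $\eps$. The next lemma uses the maximality argument familiar from work on sunflowers \cite{ALWZ}.

\begin{lemma}\label{lem:spread}
Let $E^*\subset(N/2,N]$ be a set of at least $N/K$ integers. There are $x\in[N/2,N]$, an integer $d\le K^{1+\eps}$ with $P(v)\mid d\mid P$, and a set $F\subset E^*\cap[x-N/\log K,x]$ with the following properties.
\begin{enumerate}
\item $F$ lies in one class modulo $d$, and $|F|\ge N^\rho$.
\item If $k\mid P/d$ and $k\le N^2$, then each class modulo $k$ contains at most $k^{-\rho}|F|$ elements of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P(v)\le4^v\le K^{\rho/2}$. By the pigeonhole principle there is a set $F_0\subset E^*$, lying in one interval of the required form and in one class modulo $P(v)$, with
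$$ |F_0|\ge NK^{-1-\rho}\ge N^{4\rho}. $$
Among all divisors $d_1\le N^3$ of $P/P(v)$ and all intersections $F$ of $F_0$ with a class modulo $d_1$, choose a pair that maximizes $d_1^\rho|F|$. Comparison with $d_1=1$ gives $d_1^\rho|F|\ge|F_0|$, so $|F|\ge N^\rho>1$. It follows that $d_1\le N/2$ and $|F|\le N/d_1$. Therefore $d_1^{1-\rho}\le K^{1+\rho}$, and $d=P(v)d_1$ is at most $K^{1+3\rho}$. Finally, if $k$ is as in (2) then $d_1k$ is an admissible divisor, so (2) follows from maximality.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $d$ and $F$ be as in Lemma \ref{lem:spread}. Put $R=P/d$ and $U(m)=\E_{n\in F}\Lambda_R(n-m)$. Then
$$ \sum_{m\le N}\vartheta(m)|U(m)-1|\ll N(\log K)^{-\rho/2}. $$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sieve},
\begin{equation}\label{eq:variance}
\frac1N\sum_{m\le N}\vartheta(m)(U(m)-1)^2=\E_{n,n'\in F}\big(G(n,n')-G(n)-G(n')+1\big)+O(1/L),
\end{equation}
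where
$$ G(n,n')=\prod_{\ell\mid R}\E_{b\in\Z_\ell^*}\Lambda_\ell(n-b)\Lambda_\ell(n'-b),\qquad G(n)=\prod_{\ell\mid R}\E_{b\in\Z_\ell^*}\Lambda_\ell(n-b). $$
The pairs with $n=n'$ contribute $O((\log L)^2/|F|)=O(1/L)$.

Let $n\ne n'$ and put $D=nn'(n-n')$. Every local factor above is $1+O(1/\ell)$. If $\ell\nmid D$, the factors are $\ell^2(\ell-3)/(\ell-1)^3$ and $\ell(\ell-2)/(\ell-1)^2$, and both are $1+O(1/\ell^2)$. All primes dividing $R$ exceed $v$. So for an absolute constant $C$, each of $G(n,n')$, $G(n)$ and $G(n')$ differs from $1$ by at most
$$ \prod_{\ell>v}\Big(1+\frac C{\ell^2}\Big)\prod_{\ell\mid(R,D)}\Big(1+\frac C\ell\Big)-1\ll\frac1v+\sum_{k\mid(R,D),\ k>1}\frac{C^{\omega(k)}}k. $$

If $k\mid(R,D)$, then $k=k_1k_2k_3$ with $k_1\mid n$, $k_2\mid n'$ and $k_3\mid n-n'$, so that each $k_j\le N$. Fix such a factorization. By Lemma \ref{lem:spread}(2) there are at most $k_1^{-\rho}|F|$ choices for $n$. Each determines $n'$ modulo $k_2k_3$, and so leaves at most $(k_2k_3)^{-\rho}|F|$ choices for $n'$. Hence a given $k\mid R$ divides $D$ for at most $3^{\omega(k)}k^{-\rho}|F|^2$ pairs $n\ne n'$. The right side of \eqref{eq:variance} is therefore
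$$ \ll\frac1L+\frac1v+\prod_{\ell>v}\Big(1+\frac{3C}{\ell^{1+\rho}}\Big)-1\ll(\log K)^{-\rho}. $$
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Let $g=(1_A+1_B-1)\vartheta$, so that $|g|\le\vartheta$. If $n\in E(A,B)$, then by the symmetry between the two summands,
$$ \sum_{m<n}g(m)\vartheta(n-m)=\sum_{p+p'=n}\big(1_A(p)+1_B(p')-1\big)\log p\log p'\le0. $$
By Lemma \ref{lem:cramer} there is a set $E^*\subset E(A,B)\cap(N/2,N]$ with $|E^*|\ge N/K$ such that
$$ \sum_{m<n}g(m)\Lambda_P(n-m)\le N/L\qquad(n\in E^*). $$
Take $x,d,F$ from Lemma \ref{lem:spread}, and let $r$ be any element of $F$; it is even. Put $S=S(x;d,r)$. For $n\in F$ we have $\Lambda_P(n-m)=\Lambda_d(r-m)\Lambda_R(n-m)$. We divide the last inequality by $d/\varphi(d)$, extend the sum to $m\le x$, and average over $n\in F$. This gives
$$ \sum_{p\in S}g(p)U(p)\le\frac NL+\sum_{x-N/\log K\le m\le x}\vartheta(m)U(m). $$
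By Lemma \ref{lem:variance} we may replace $U$ by $1$ on both sides at a cost of $O(N(\log K)^{-\rho/2})$. The right side then becomes $O(N/\log K)$. Using \eqref{eq:logs}, we conclude that
$$ |A\cap S|+|B\cap S|-|S|\le O\Big(\frac NL(\log K)^{-\rho/2}\Big). $$
Since $d\le K^2$, \eqref{eq:S} gives $|S|\gg N/(L\log\log K)$. For large $K$ the right side above is thus at most $(\log K)^{-\rho/4}|S|$, as claimed.
\end{proof}

\section{Exceptional sets for dense subsets of primes}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm-range}]
Write $A_1=A$, $A_2=B$, $\alpha_1=\alpha$ and $\alpha_2=\beta$. For $W=P(w)$ and $1\le b<W$ coprime to $W$, define $\nu_b(n)=\frac{\varphi(W)}W\vartheta(Wn+b)$ on $\Z_N$. We use Green's estimates \cite[Lemmas 6.2 and 6.6]{Green} in the same form as \cite[Section 4]{AS}. There is an absolute constant $C$ such that, for any $c>0$, if $w$ is large in terms of $c$ and $N$ is large in terms of $w$, then $\|\wh{\nu_b-1}\|_\infty\le c$, and $\|\wh f\|_3\le C$ whenever $0\le f\le\nu_b$.

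Fix $\eta>0$, let $c$ be given by Proposition \ref{transference}, and fix a sufficiently large $w\ge1/c$. For large $x$ put $M=\lfloor x/W\rfloor-2$ and choose a prime $N\in(2M,4M]$. Each of the $W/2$ even classes modulo $W$ is of the form $b_1+b_2$ with $1\le b_i<W$ and $(b_i,W)=1$. For one such class define
$$ f_i(n)=\nu_{b_i}(n)\,1_{A_i}(Wn+b_i)\,1_{n\le M}. $$
If $0\le r<q\le1/c$, then every prime factor of $q$ divides $W$. So the class $Wr+b_i\pmod{qW}$ is reduced, and $\varphi(qW)=q\varphi(W)$. The hypothesis on $A_i$ and the prime number theorem in this class give
$$ \sum_{n\in T}f_i(n)\ge\frac{\varphi(W)}W\cdot\frac{\alpha_iqW|T|}{\varphi(qW)}-o(N)=\alpha_i|T|-o(N), $$
uniformly over the progressions $T$ in Proposition \ref{transference}(1).

It follows that $f_1*f_2(n)>0$ for at least $(\min(1,\alpha+\beta)-4\eta)M$ integers $n\in[1,M]$. Since $2M<N$, each such $n$ equals $n_1+n_2$ in $\Z$ with $Wn_i+b_i\in A_i$. Hence $Wn+b_1+b_2\in(A+B)\cap[1,x]$. We sum over the even classes, let $x\to\infty$, and then let $\eta\to0$.
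\end{proof}

The two remaining upper bounds are cases of the following statement.

\begin{proposition}\label{prop:upper}
Let $0<\eps<1/2$ and let $z$ be sufficiently large in terms of $\eps$. Let $N\ge e^z$, $2\le w\le z^{1-\eps}$ and $0<\sigma\le1/\Pi(w,z)$. Suppose that $A,B\subset\CP$ satisfy
$$ A(x;q,b)+B(x;q,b)\ge(2-\sigma)\pi(x;q,b) $$
whenever $q\mid P(w)$, $(b,q)=1$ and $N/2\le x\le N$. Then
$$ |E(A,B)\cap(N/2,N]|\le Ne^{-(1-\eps)z}+H(N)(\log N)^{14}. $$
\end{proposition}

\begin{proof}
Suppose not, and apply Proposition \ref{inverse} with $K=e^{(1-\eps)z}\le N^{1-\eps}$. We obtain $S=S(x;d,r)$ with $\log d\le(1-\eps^2)z$ and
\begin{equation}\label{eq:missing}
|S\setminus A|+|S\setminus B|\ge\big(1-O(z^{-\eps/20})\big)|S|.
\end{equation}

Put $q=(d,P(w))$ and $S'=S(x;q,r)\supset S$. Apart from at most $w$ primes, $S'$ consists of all primes up to $x$ in certain reduced classes modulo $q$. Thus
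$$ |S\setminus A|+|S\setminus B|\le|S'\setminus A|+|S'\setminus B|\le\sigma|S'|+2w. $$
Let $u=(1-\eps^2/2)z$. By \eqref{eq:mertens} we have $d\le P(u)/P(w)$. Since $\log N\ge z$, \eqref{eq:S} and Lemma \ref{lem:product} give
$$ \frac{\sigma|S'|+2w}{|S|}\le\sigma\Pi(w,u)+O(z^{-1/2})\le\frac1{\Pi(u,z)}+O(z^{-1/2})\le1-\frac{\eps^2}{3\log z}, $$
where the last step uses \eqref{eq:mertens} again. For large $z$ this contradicts \eqref{eq:missing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quant}]
The converse was proved in Section \ref{sec2}. For the upper bound we may assume that $\eps<(1-\sigma)/2$. Let $w$ be the largest integer with $P(w)\le Q$, so that $w\sim\log Q$. Put $z=(1-\eps)(\log Q)^{1/\sigma}$. Then $z\le\log N$, and $w\le z^{1-\eps}$ for large $Q$. By \eqref{eq:mertens},
$$ \sigma\Pi(w,z)=\frac{\sigma\log z}{\log w}\big(1+O((\log w)^{-2})\big)=1+\frac{\sigma\log(1-\eps)+o(1)}{\log w}\le1. $$
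Proposition \ref{prop:upper} now gives the required bound with $2\eps$ in place of $\eps$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
The lower bound was proved in Section \ref{sec2}. Fix $0<\eps<1/2$, and take $w=2$, $z=(1-\eps)e^{c_0/\tau}$ and $\sigma=1/\Pi(2,z)$. For small $\tau$, \eqref{eq:mertens} gives
$$ \sigma=\frac{2c_0(1+O(\tau^2))}{c_0/\tau+\log(1-\eps)}>2\tau. $$
So if $\vdelta(A)\ge1-\tau$, then Proposition \ref{prop:upper} applies with $B=A$ for all large $N$. Summing over dyadic intervals and using \eqref{eq:H}, we find that $E(A,A)$ has upper density at most $2\exp(-(1-\eps)^2e^{c_0/\tau})$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T(t)=\sum_m\vartheta(m)V(m/X)e(mt)$. Li and Liu \cite[Theorem 1 and Proposition 4.1]{LiLiu} prove the following, provided that all zeros of all Dirichlet $L$-functions have real part at most some fixed $\Theta<11/12$. There are $c>0$ and a partition $\R/\Z=\mathfrak M\cup\mathfrak m$ such that
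$$ \int_{\mathfrak m}|T(t)|^4\,dt\ll X^{5/2}(\log X)^{100} $$
and, uniformly for even $h\in[2,X/2]$,
$$ \int_{\mathfrak M}|T(t)|^2e(-ht)\,dt=\FS(h)\sum_mV\Big(\frac mX\Big)V\Big(\frac{m+h}X\Big)+O(X^{1-c}). $$
By \cite[Theorem 1.1]{OAI}, the proviso holds with $\Theta=7/8$.

If $X$ is large and $h$ is irregular at scale $X$, then the $h$th Fourier coefficient of $1_{\mathfrak m}|T|^2$ has size at least $\frac12X(\log X)^{-10}$. Bessel's inequality therefore gives $H(N)\ll N^{1/2}(\log N)^{120}$. Now apply Theorem \ref{thm-quant} with $\eps=1/2$.
\end{proof}

\end{document}
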